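\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\sub}{\subseteq}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Qn}{\mathcal{Q}_{\textup{none}}}
\newcommand{\Ql}{\mathcal{Q}_{\textup{line}}}
\newcommand{\Qc}{\mathcal{Q}_{\textup{conic}}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{mythm}{Theorem}
\renewcommand{\themythm}{\Alph{mythm}}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\title[Weak Fano blowups of a hyperquadric along a reduced curve]{Weak Fano blowups of a hyperquadric in $\PP^4$ along a reduced curve}
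\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a reduced local complete intersection curve of degree $d$ and arithmetic genus $g$ on a smooth hyperquadric $Y\sub\PP^4$, in any characteristic. We prove that the blowup of $Y$ along $C$ is weak Fano if and only if $3d-25\le g\le 14$ and $C$ has no 4-secant line, 7-secant conic or 10-secant twisted cubic. If $C$ is irreducible, lines and conics suffice. This removes from a theorem of Schnattinger the condition that $C$ lie on a smooth K3 surface, and extends it to singular and reducible curves and to positive characteristic. For each of the 36 numerical types of irreducible curves, we determine which secant conditions are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We call a normal Gorenstein projective variety \emph{weak Fano} if its anticanonical divisor is nef and big. Let $Y\sub\PP^4$ be a smooth hyperquadric over an algebraically closed field of arbitrary characteristic. Our main result is the following.

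\begin{mythm}\label{thm:A}
Let $C\sub Y$ be a reduced local complete intersection curve, possibly reducible or disconnected, of degree $d$ and arithmetic genus $g=1-\chi(\OO_C)$. The blowup $X$ of $Y$ along $C$ is weak Fano if and only if
\begin{enumerate}
\item $3d-25\le g\le 14$,
\item $C$ has neither a 4-secant line nor a 7-secant conic,
\item $C$ has no 10-secant twisted cubic.
\end{enumerate}
If $C$ is irreducible, then \textup{(iii)} follows from \textup{(i)} and \textup{(ii)}.
\end{mythm}

Here a smooth rational curve $B\sub Y$ is an \emph{$m$-secant} of $C$ if $\II_C\otimes\OO_B$ has a quotient line bundle of degree at most $-m$. For $B\not\sub C$, this has the usual meaning that $B\cap C$ has length at least $m$. For a component $B$ of $C$, it means that $N_{C/Y}|_B$ has a summand of degree at least $m$. Lines, conics and twisted cubics are cut out by quadrics, so components of $C$ play no role in (ii) and (iii) when $C$ is smooth or irreducible.

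For irreducible curves we can say more. Consider the following sets of pairs $(g,d)$:
\begin{align*}
\Qn:=\{&(0,1),(0,2),(0,3),(0,4),(1,4),(1,5),(1,6),(2,5),\\
&(2,6),(2,7),(3,7),(4,6),(4,8),(8,10),(13,12)\},\\
\Ql:=\{&(0,5),(0,6),(0,7),(1,7),(1,8),(2,8),(3,8),(4,9),(5,8),\\
&(5,9),(6,9),(6,10),(7,10),(8,11),(9,11),(11,12),(14,13)\},\\
\Qc:=\{&(0,8),(2,9),(3,9),(5,10)\},
\end{align*}
and let $\mathcal P$ be their union.

\begin{mythm}\label{thm:B}
In the setting of Theorem~\ref{thm:A}, suppose that $C$ is irreducible. Then $X$ is weak Fano exactly in the following cases:
\begin{enumerate}
\item $(g,d)\in\Qn$;
\item $(g,d)\in\Ql$ and $C$ has no 4-secant line;
\item $(g,d)\in\Qc$ and $C$ has neither a 4-secant line nor a 7-secant conic.
\end{enumerate}
These lists are optimal. Over $\mathbb C$, each pair in $\Ql\cup\Qc$ is attained by a smooth irreducible curve with a 4-secant line, and each pair in $\Qc$ by one with a 7-secant conic and no 4-secant line.
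\end{mythm}

Criteria of this kind originate with Blanc and Lamy, who treated smooth irreducible curves in $\PP^3$ \cite{BL12} and in a smooth cubic threefold \cite{BL15}. D'Almeida \cite{DA17} sharpened the criterion for $\PP^3$ by means of free resolutions. For the hyperquadric, weak Fano blowups were constructed from K3 surfaces in \cite{ACM17}, and the closest earlier result is due to Schnattinger \cite[Thms.~A and~B]{Sch25}. It states that in characteristic $0$, and for $C$ smooth and irreducible, $X$ is weak Fano if and only if $(g,d)\in\mathcal P$, condition (ii) of Theorem~\ref{thm:A} holds, and \emph{$C$ lies on a smooth hypercubic section of $Y$}. The same paper shows that every pair in $\mathcal P$ occurs. It dispenses with the smooth hypercubic section for curves on a hyperplane or on a smooth hyperquadric section \cite[\S4]{Sch25}. The recent application to Gizatullin's problem in \cite{AGP26} also concerns curves on a smooth anticanonical surface.

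Theorem~\ref{thm:A} shows that the smooth hypercubic section never has to be assumed: in Schnattinger's theorem, its existence follows from the other two conditions. Theorem~\ref{thm:B} corrects the lists accordingly. The pairs $(0,5)$, $(5,8)$, $(6,9)$, $(9,11)$ and $(14,13)$, which need no secant condition on a smooth K3 surface, now need the one on lines. On the other hand, the condition on conics imposed in \cite{Sch25} for the pair $(1,8)$ is superfluous. Local complete intersections form a natural class of centers, since they are the curves that arise from extremal contractions of factorial terminal threefolds \cite{Cut88}. Examples show that neither reducedness, nor the bound $g\le14$, nor condition (iii) can be removed from Theorem~\ref{thm:A}.

In place of the Picard lattice of a K3 surface we use linkage \cite{PS74}, which was applied to global generation on $Y$ in \cite{BHM12}. If $-K_X$ is not nef, the base scheme of the hypercubic sections through $C$ contains a curve larger than $C$. Linking this larger curve gives the bound $2d-g-13$ for the degree of the offending curve, apart from one exceptional case, unless $C$ is essentially contained in a surface of degree $2$ or $4$. We treat such surfaces directly, whatever their singularities.

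The paper is organized as follows. Section~\ref{sec:prelim} contains preliminaries on the blowup and on the hypersurfaces through a curve. Section~\ref{sec:surfaces} deals with hyperplane and hyperquadric sections. In Section~\ref{sec:main} we prove the degree bound and both criteria. Section~\ref{sec:examples} gives the examples showing that they are optimal.

\section{Curves on a smooth hyperquadric}\label{sec:prelim}

A \emph{curve} is a closed subscheme $Z\sub Y$ of pure dimension one without embedded points, and $\II_Z\sub\OO_Y$ is its ideal sheaf. It is \emph{degenerate} if it lies in a hyperplane. Hyperplane, hyperquadric and hypercubic sections are the members of $|\OO_Y(t)|$ for $t=1,2,3$.

The group $\Pic(Y)$ is generated by the hyperplane class $H$. Hence a hyperplane section is a smooth quadric surface or a cone over a smooth conic, and a hyperquadric section is either integral or a sum of two hyperplane sections. Since $Y$ contains no plane, its integral curves of degree at most $3$ are lines, smooth conics and twisted cubics.

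We have $h^0(\OO_Y(2))=14$, $h^0(\OO_Y(3))=30$, and $H^1(\OO_Y(t))=H^2(\OO_Y(t))=0$ for all $t$. For a curve $Z$ we put $\psi(Z):=\chi(\OO_Z(2))$, so that
\begin{equation}\label{eq:psi}
h^0(\II_Z(2))+h^1(\OO_Z(2))\ge 14-\psi(Z).
\end{equation}

\subsection{The blowup and its negative curves}

Until the end of Section~\ref{sec:main}, $C$ is a reduced local complete intersection curve of degree $d$ and arithmetic genus $g$. Thus $\psi(C)=2d+1-g$. Let $\pi\colon X\to Y$ be its blowup, with exceptional divisor $E$. We also write $H$ for the pullbacks of $H$, and we denote strict transforms in $X$ by a tilde.

Locally over $Y$, the variety $X$ is a hypersurface in $Y\times\PP^1$, and it is smooth outside finitely many fibers of $\pi$. So $X$ is normal and Gorenstein, and
\[L:=-K_X=3H-E.\]
The divisor $E$ is the projectivization of the rank two bundle $V:=\II_C(3)\otimes\OO_C$, and $L|_E$ is its tautological class. By adjunction, $\det V=\omega_C^{-1}(3)$. Therefore a subcurve $C'\sub C$ of degree $d'$ satisfies
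\begin{equation}\label{eq:sub}
L\cdot H\cdot\pi^{-1}(C')=d',\qquad L^2\cdot\pi^{-1}(C')=3d'-\deg(\omega_C|_{C'}).
\end{equation}
Together with $H^3=2$ and $H^2\cdot E=0$, this gives
\begin{equation}\label{eq:numbers}
L\cdot H^2=6,\qquad L^2\cdot H=18-d,\qquad L^3=52-6d+2g.
\end{equation}
So $X$ is weak Fano if and only if $L$ is nef and $g\ge 3d-25$.

An integral curve $\Gamma\sub X$ is \emph{negative} if $L\cdot\Gamma<0$. As $L$ is $\pi$-ample, the image $\pi(\Gamma)$ is then a curve, which we call an \emph{obstruction}. Let $B\sub Y$ be an integral curve of degree $n$ with normalization $\nu\colon\overline B\to B$. If $B\not\sub C$, then $B$ is an obstruction if and only if $E\cdot\widetilde B\ge3n+1$. If $B\sub C$, then $B$ is an obstruction if and only if $\nu^*V$ is not nef. In particular, a smooth rational curve is an obstruction if and only if it is a $(3n+1)$-secant. Conditions (ii) and (iii) of Theorem~\ref{thm:A} thus say that there is no obstruction of degree at most $3$.

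A negative curve lies on every member of $|L|$. Hence $\II_C(3)$ is not generated by global sections at the generic point of an obstruction.

\subsection{Hyperquadric and hypercubic sections through a curve}

The first lemma uses the Rado--Horn theorem \cite{Hor55}: a finite family of vectors splits into $k$ linearly independent subfamilies if every subspace of dimension $j$ contains at most $kj$ of them. This way of separating points is well known, see \cite{EK89}.

\begin{lem}\label{lem:four}
If $d\le13$, $g\ge3d-25$ and there is no obstruction of degree at most $2$, then $h^0(\II_C(3))\ge4$.
\end{lem}

\begin{proof}
A general hyperplane $\PP^3$ meets $C$ transversally in a set $\xi$ of $d$ points. Four collinear points of $\xi$ would give a 4-secant line on $Y$. Seven coplanar points would lie on a conic of $Y$, and so give a 7-secant conic or a 4-secant line.

Fix $x\in\xi$. Modulo $x$, the other points define at most $12$ nonzero vectors in a space of dimension $3$. At most $2$ of them lie in a subspace of dimension $1$, and at most $5$ in a subspace of dimension $2$. They therefore split into four independent families, so $\xi\setminus\{x\}$ is covered by four planes avoiding $x$. It follows that $H^0(\OO_C(t))\to H^0(\OO_\xi)$ is surjective for $t\ge4$. Then $H^1(\OO_C(t-1))\to H^1(\OO_C(t))$ is injective for $t\geq 4$, and $H^1(\OO_C(3))=0$. Hence $h^0(\II_C(3))\ge30-(3d+1-g)\ge4$.
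\end{proof}

We recall the basic facts on linkage \cite{PS74}. Let $\Sigma$ be the intersection of two members of $|\OO_Y(a)|$ without common component. Then $\omega_\Sigma=\OO_\Sigma(2a-3)$, and the Koszul complex gives $H^1(\II_\Sigma(t))=0$ for all $t$. A curve $Z\sub\Sigma$ has a residual curve $R$, possibly empty, defined by $\II_R=(\II_\Sigma:\II_Z)$. It satisfies
\begin{equation}\label{eq:link}
\deg Z+\deg R=2a^2,\qquad \II_Z/\II_\Sigma\simeq\omega_R(3-2a),\qquad \II_R/\II_\Sigma\simeq\omega_Z(3-2a).
\end{equation}

\begin{lem}\label{lem:quadrics}
Let $Z\sub Y$ be a curve.
\begin{enumerate}
\item Suppose that $|\II_Z(2)|$ has no fixed component. If $h^0(\II_Z(2))\ge2$, then $\deg Z\le8$. If $h^0(\II_Z(2))\ge3$, then $\deg Z\le6$.
\item Suppose that $Z$ lies on an integral hyperquadric section $T$, that $\deg Z\le12$ and that $h^1(\OO_Z(2))\ne0$. Then $Z$ is the intersection of $T$ with a hypercubic.
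\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply \eqref{eq:link} with $a=2$. We get $\deg Z\le 8$ and $h^0(\II_Z(2))=2+h^0(\omega_R(1))$. The last term vanishes if $R$ is empty or a line.

(ii) Since $\omega_T=\OO_T(-1)$, the space $H^1(\OO_Z(2))=H^2(\II_{Z/T}(2))$ is dual to $\operatorname{Hom}(\II_{Z/T},\OO_T(-3))$. So there is an injection $\II_{Z/T}\to\OO_T(-3)$. The Hilbert polynomial of its cokernel has linear coefficient $\deg Z-12\le0$, so the cokernel has finite length. Both sheaves have depth $2$ at every closed point, hence the cokernel is zero.
\end{proof}

We will often consider the following condition on a curve $Z$:
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
\Supp Z\text{ lies on no hyperquadric section,}\quad h^0(\II_Z(3))\ge4,\\
\text{and }|\II_Z(3)|\text{ has no fixed component.}
\end{gathered}
\end{equation}
If $Z$ is integral, the first two requirements imply the third.

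\begin{lem}\label{lem:cubics}
Let $Z$ be a curve that satisfies \eqref{star} and $h^1(\OO_Z(2))\ne0$. Then $\deg Z=13$ and $h^1(\OO_Z(2))=1$. Moreover, if $\mathcal K$ denotes the cokernel of the nonzero section $\OO_Z\to\omega_Z(-2)$, then one of the following holds:
\begin{enumerate}
\item $\mathcal K=0$;
\item $\Supp Z\sub T\cup\ell$ for a hyperquadric section $T$ and a line $\ell\not\sub T$, and $\mathcal K$ is a quotient of a line bundle on $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $F_1,F_2\in H^0(\II_Z(3))$ defining a curve $\Sigma$, and let $R$ be residual to $Z$. By \eqref{eq:link},
\[h^0(\omega_R)=h^0(\II_Z(3))-2\ge2,\qquad H^0(\II_R(1))\simeq H^0(\omega_Z(-2))\ne0.\]
So $R$ is a Weil divisor on a hyperplane section $S=\{s=0\}$. By adjunction, $h^0(\OO_S(R-2H))=h^0(\omega_R)\ge2$, and thus $\deg R\ge5$. In particular $R$ lies on only one hyperplane, which gives $h^1(\OO_Z(2))=1$. Up to a twist, $\mathcal K$ is the quotient of $\II_{R/S}(3)$ by the subsheaf generated by $F_1|_S$ and $F_2|_S$.

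We may assume that $F_2|_S\ne0$. Its divisor has degree $6$, so it equals $R+\ell$, where $\ell$ is a line or is empty, and $\II_{R/S}(3)\simeq\OO_S(\ell)$. If $\ell$ is a line, then $\OO_S(\ell)\simeq\II_{\ell'/S}(1)$ for a line $\ell'$. This sheaf is generated by its two-dimensional space of sections, also when $S$ is a cone.

If $F_1|_S$ and $F_2|_S$ are linearly independent, then $\ell$ is a line and $\mathcal K=0$. Otherwise we may assume that $F_1=sq$, and we put $T=\{q=0\}$. Outside $T\cup\ell$, the schemes $\Sigma$ and $R$ coincide, so $\Supp Z\sub T\cup\ell$. By \eqref{star}, $\ell$ is a line not contained in $T$. Now $\mathcal K$ is a twist of $\OO_S(\ell)/\OO_S$, which is generated by one section and annihilated by $\II_\ell$. In both cases $\deg R=5$, so $\deg Z=13$.
\end{proof}

\section{Negative curves on a hyperplane or hyperquadric section}\label{sec:surfaces}

In this section we restrict $L$ to the strict transforms of surfaces of degree $2$ and $4$. These surfaces may be singular, and they need not contain all of $C$.

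\subsection{Hyperplane sections}

A curve on a smooth hyperplane section $S\simeq\PP^1\times\PP^1$ has a bidegree $(a,b)$, which we call its \emph{type}. On a cone, we define the type of a curve of degree $e$ to be $(\lfloor e/2\rfloor,\lceil e/2\rceil)$. In both cases a curve of type $(a,b)$ has degree $a+b$ and arithmetic genus $(a-1)(b-1)$.

\begin{lem}\label{lem:hyperplane}
Let $S$ be a hyperplane section and let $C'$ be the union of the components of $C$ contained in $S$. Denote the type of $C'$ by $(a,b)$, and put $d'=a+b$ and $d''=d-d'$.
\begin{enumerate}
\item If no line is an obstruction, then $d'\le6$.
\item Suppose that $C\sub S$. If $a,b\le3$, then $L$ is nef. Otherwise some line is an obstruction.
\item Suppose that there is no obstruction of degree at most $3$, and that $d''\le6$ or $d\le8$. Then $L|_{\widetilde S}$ is nef.
\end{enumerate}
\end{lem}

\begin{proof}
The minimal resolution $S_0$ of $S$ is $\mathbb F_0$ or $\mathbb F_2$. In both cases $\Pic(S_0)$ has a basis $f_1,f_2$ with $f_i^2=0$, $f_1\cdot f_2=1$, $H=f_1+f_2$ and $K_{S_0}=-2H$. We make $\II_C\cdot\OO_{S_0}$ invertible by blowing up its isolated base points successively. This gives a surface $S'$ with a birational morphism to $\widetilde S$, on which $L$ pulls back to
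\[D=\alpha f_1+\beta f_2-\sum_{i=1}^r\mu_ie_i,\qquad \alpha\ge\beta,\quad\alpha+\beta=6-d',\quad \mu_i\ge1.\]
Here the $e_i$ are the total transforms of the exceptional curves.

We first bound the $\mu_i$. The map $\omega_{C'}\to\omega_C|_{C'}$ is injective with finite cokernel, so
\[\deg(\omega_C|_{C'})\ge-2\chi(\OO_{C'})=2ab-2d'.\]
Since $\pi^*S=\widetilde S+\pi^{-1}(C')$, formulas \eqref{eq:sub} and \eqref{eq:numbers} give
\[D^2=18-d-3d'+\deg(\omega_C|_{C'})\ge2(3-a)(3-b)-d''.\]
If $S$ is smooth, then $\{\alpha,\beta\}=\{3-a,3-b\}$. If $S$ is a cone, these two pairs have the same sum and $|a-b|\le1$. So $\alpha\beta\le(3-a)(3-b)$ in both cases, and
\begin{equation}\label{eq:mu}
\sum\mu_i^2=2\alpha\beta-D^2\le d''.
\end{equation}

Call a class \emph{small} if it has the form $uf_1+vf_2-\sum_{i\in I}e_i$ with $u,v\ge0$, $u+v\le3$ and $|I|<(u+1)(v+1)$. By Riemann--Roch, a small class is effective. Its components map to points of $Y$ or to curves of degree at most $u+v$. In particular, if $\beta=D\cdot f_1$ is negative, then some line is an obstruction. This proves (i).

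If $C\sub S$, then \eqref{eq:mu} and its proof give $r=0$ and $\{\alpha,\beta\}=\{3-a,3-b\}$. It remains to consider $\beta\ge0$. Then $D$ is nonnegative on the rulings of $S_0$, and also on the $(-2)$-curve if there is one, because that curve maps to a point of $Y$. So $D$ is nef, and hence so is $L=\widetilde S+2H$. This proves (ii).

In (iii), $D$ is nonnegative on every component of an effective divisor of small class. It is therefore enough to write $D$ as a sum of small classes. We have $\beta\ge0$ and $\beta-\mu_i=D\cdot(f_1-e_i)\ge0$. If $\alpha+\beta\ge4$, then either hypothesis on the degrees implies that $d''\le\alpha+\beta+2\le8$. There are four cases.
\begin{itemize}
\item If $\beta=0$, then $r=0$ and $D=\alpha f_1$.
\item If $\beta=1$ and $\alpha\le2$, then all $\mu_i$ equal $1$. Moreover $r\le2\alpha$, as otherwise $D$ would be negative on the small class $\alpha f_1+f_2-e_1-\dots-e_{2\alpha+1}$. So $D$ is small.
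\item If $\beta=1$ and $\alpha\ge3$, then all $\mu_i$ equal $1$ and $r\le\alpha+3$. Write $\alpha f_1+f_2=(2f_1+f_2)+(\alpha-2)f_1$. Subtract at most five of the $e_i$ from the first summand, and at most one from each copy of $f_1$.
\item If $\beta\ge2$, then \eqref{eq:mu} shows that $\mu_i\le2$, with equality at most twice, and that $\sum\mu_i\le\alpha+\beta+2$. Write $\alpha f_1+\beta f_2$ as the sum of two copies of $f_1+f_2$ and $\alpha+\beta-4$ classes $f_j$. Subtract each $e_i$ with $\mu_i=2$ from both copies. Then distribute the other $e_i$ so that each copy receives at most three in total and each $f_j$ at most one.\qedhere
\end{itemize}
\end{proof}

\subsection{Hyperquadric sections}

\begin{lem}\label{lem:quartic}
Let $T$ be an integral hyperquadric section such that $L|_{\widetilde T}$ is not nef.
\begin{enumerate}
\item If $C\sub T$, then some line is an obstruction.
\item If $C$ is the disjoint union of a curve on $T$ and a line $\ell\not\sub T$, then there is a degenerate obstruction.
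\end{enumerate}
\end{lem}

\begin{proof}
Put $E_\ell=0$ in case (i) and $E_\ell=\pi^{-1}(\ell)$ in case (ii). The divisor $N:=H-E_\ell$ is nef, and $N^2\cdot\widetilde T$ equals $4$ or $2$, respectively. The effective Cartier divisor $T_X:=\pi^*T-(E-E_\ell)$ contains $\widetilde T$ with multiplicity one, and $K_X+T_X=-N$.

Let $T'$ be the minimal resolution of the normalization of $\widetilde T$. Apply adjunction to $T_X$, and duality to the finite map from the normalization to $T_X$. Since the discrepancies of a minimal resolution are nonpositive, we obtain
\[-K_{T'}\equiv N+\Delta,\qquad\Delta\ge0,\]
where $\Delta$ lies over the singular locus of $T_X$. The map $T_X\to T$ is an isomorphism over the generic point of every curve not contained in $\operatorname{Sing}T$. A general hyperplane section of $T$ is an integral curve of arithmetic genus $1$, so it has at most one singular point. Thus any curve in $\operatorname{Sing}T$ is a line, and each component of $\Delta$ maps to a point or to a line of $Y$.

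By hypothesis, $L$ is negative on an extremal ray of $\overline{\mathrm{NE}}(T')$. We claim that this ray is spanned by an integral curve $\Gamma$ which has negative self-intersection, or is a fiber of a $\PP^1$-bundle structure on $T'$, or is a line in $T'\simeq\PP^2$. If $K_{T'}$ is negative on the ray, this is the cone theorem \cite[Thms.~1.24 and 1.28]{KM98}. Otherwise, write the big divisor $-K_{T'}$ as the sum of an ample and an effective $\mathbb Q$-divisor. A component $\Gamma$ of the latter is negative on the ray. It therefore spans the ray, and $\Gamma^2<0$.

If a component of $\Delta$ spans the ray, then its image is a line which is an obstruction, and we are done. Assume that this does not happen. If $\Gamma^2<0$, then $N\cdot\Gamma\le-K_{T'}\cdot\Gamma\le1$ by adjunction. In the other two cases $K_{T'}^2$ equals $9$ or is divisible by $8$. So $K_{T'}^2\neq N^2$, and $\Delta\ne0$. By our assumption, $T'$ is then a $\PP^1$-bundle and $\Delta\cdot\Gamma>0$, which gives $N\cdot\Gamma<2$.

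We have found a negative curve with $N\cdot\Gamma\le1$. In case (i) its image is a line. In case (ii) the projection from $\ell$ maps it to a point or a line, so its image in $Y$ is degenerate.
\end{proof}

\begin{prop}\label{prop:fixed}
Suppose that $h^0(\II_C(3))\ge4$ and that $C$ does not satisfy \eqref{star}. If there is no obstruction of degree at most $3$, then $L$ is nef and $d\le12$. For irreducible $C$, it is enough to assume that there is no 4-secant line.
\end{prop}

\begin{proof}
First let $C$ lie on a hyperquadric section $T$. As $L=(\pi^*T-E)+H$, every negative curve lies on the effective divisor $\pi^*T-E$.

If $T$ is integral, the components of this divisor are $\widetilde T$ and possibly the preimage of a singular line of $T$. So $L$ is nef by Lemma~\ref{lem:quartic}(i). If $C$ is degenerate, then $L$ is nef by Lemma~\ref{lem:hyperplane}(ii). These arguments only use that no line is an obstruction, and they cover all irreducible curves. There remains the case $T=S_1+S_2$ with $S_1\ne S_2$. Here the components of $\pi^*T-E$ are $\widetilde S_1$, $\widetilde S_2$ and possibly surfaces over the conic $S_1\cap S_2$. By Lemma~\ref{lem:hyperplane}(i), the components of $C$ outside a given $S_i$ have total degree at most $6$. So $L$ is nef by Lemma~\ref{lem:hyperplane}(iii). In all these cases, $12-d=L\cdot H\cdot(2H-E)\ge0$.

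Now suppose that $C$ lies on no hyperquadric section, so that $|\II_C(3)|$ has a fixed part. Four independent linear forms have only one common zero. A fixed hyperquadric section would therefore contain $C$, so the fixed part is a hyperplane section $S=\{s=0\}$. Let $C''$, of degree $d''$, be the union of the components of $C$ not contained in $S$. It is nondegenerate, so $d''\ge3$, and
\[H^0(\II_C(3))=s\cdot H^0(\II_{C''}(2)).\]
Let $Z\supseteq C''$ be the largest curve in the base scheme of $|\II_{C''}(2)|$. By Lemma~\ref{lem:quadrics}(i), $\deg Z\le6$. Thus $d''\le6$, and Lemma~\ref{lem:hyperplane} shows that $d\le12$ and that $L|_{\widetilde S}$ is nef.

Suppose that $B$ is an obstruction, of degree $n\ge4$. If $B\not\sub Z$, then some member of $|L|$ coincides with $\widetilde S$ over the generic point of $B$. This puts a negative curve on $\widetilde S$, which is impossible. If $B\sub Z$, then $d''+n>6$ and $2n>6$ force $B$ to be a component of $C''$ of multiplicity one in $Z$. Then $\II_C(3)$ is globally generated at the generic point of $B$, which is impossible as well.
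\end{proof}

\section{Curves yielding a weak Fano threefold}\label{sec:main}

\subsection{Bounding the degree of an obstruction}

The next proposition is the main step of the proof.

\begin{prop}\label{prop:bound}
Suppose that $C$ satisfies \eqref{star}, and let $B$ be an obstruction of degree $n$. Then one of the following holds:
\begin{enumerate}
\item $n\le\psi(C)-14=2d-g-13$, and $h^1(\OO_{C\cup B}(2))=0$;
\item $d+n=13$ and $n\le3$, with $n=1$ if $C$ is irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\nu\colon\overline B\to B$ be the normalization. We first find a quotient line bundle $\nu^*\II_C(3)\to M$ of negative degree. If $B\not\sub C$, take the pullback of $L$ under $\overline B\to\widetilde B$.

If $B\sub C$, then $\nu^*\II_C(3)=\nu^*V$ is not nef. A nonzero section of $\nu^*V$ spans a line subbundle of nonnegative degree. The quotient then has negative degree, since extensions of nef bundles are nef. If $\nu^*V$ has no nonzero section, then all hypercubic sections through $C$ are singular along $B$. Two of them without common component meet with multiplicity at least $4$ along $B$, so $4n\le d+3n\le18$. If $\overline B$ had positive genus, $B$ would be a degenerate quartic. The rest of $C$ would have degree at most $2$ and so be degenerate too, contrary to \eqref{star}. Hence $\overline B\simeq\PP^1$, and $\nu^*V$ has a summand $M$ of negative degree.

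Let $\II_Z(3)$ be the kernel of $\II_C(3)\to\nu_*M$, and put $\GG=\II_C/\II_Z$. This is a torsion-free sheaf of rank one on $B$, and there is an exact sequence
\begin{equation}\label{eq:G}
0\to\GG\to\OO_Z\to\OO_C\to0.
\end{equation}
So $Z$ is a curve of degree $d+n$ that contains $C\cup B$. Since $H^0(\GG(3))\sub H^0(M)=0$, we have $H^0(\II_Z(3))=H^0(\II_C(3))$, and $Z$ satisfies \eqref{star}. For the same reason,
\[\chi(\GG(2))=\chi(\GG(3))-n\le-n.\]
If $h^1(\OO_Z(2))=0$, then \eqref{eq:psi} gives $14\le\psi(Z)\le\psi(C)-n$, and (i) holds.

Otherwise Lemma~\ref{lem:cubics} applies, and $d+n=13$. Suppose that $n\ge2$. Dualizing \eqref{eq:G} gives a surjection from $\omega_Z$ onto the torsion-free sheaf $\GG^*:=\mathcal{H}om(\GG,\omega_B)$, and $\chi(\GG^*(-2))=-\chi(\GG(2))\ge n$. The section of $\omega_Z(-2)$ induces a map $\OO_B\to\GG^*(-2)$ whose cokernel is a quotient of $\mathcal K\otimes\OO_B$. As $B$ is not a line, this cokernel has finite length $\lambda$, and
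\[n\le\chi(\OO_B)+\lambda\le1+\lambda.\]
So $\lambda>0$, and we are in case (ii) of Lemma~\ref{lem:cubics}. Then $C\sub T\cup\ell$, so $C$ is reducible by \eqref{star}. Moreover $B\sub T$, so $\lambda\le\operatorname{length}(T\cap\ell)=2$ and $n\le3$.
\end{proof}

\subsection{Sufficiency of the conditions}

\begin{prop}\label{prop:suff}
Suppose that $d\le13$ and $g\ge3d-25$. If there is no obstruction of degree at most $3$, then $L$ is nef. For irreducible $C$, it is enough that there be no obstruction of degree at most $2$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:four} and Proposition~\ref{prop:fixed}, we may assume that $C$ satisfies \eqref{star}. Suppose that $B$ is an obstruction, of degree $n$. Our hypotheses exclude case (ii) of Proposition~\ref{prop:bound}. Writing $\chi=\chi(\OO_C)=1-g$, we thus have $2d+\chi\ge14+n$ and $3d+\chi\le26$. Consequently
\begin{equation}\label{eq:ineq}
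d\le12-n,\qquad\chi\ge3n-10.
\end{equation}

\emph{Step 1: connected curves.} If $C$ is connected, then $\chi\le1$, so $n\le3$. This proves the first assertion for connected curves. If $C$ is irreducible and $n=3$, then $d\le9$. The hyperplane spanned by the 10-secant twisted cubic $B$ then contains $C$, contrary to \eqref{star}. This proves the second assertion.

\emph{Step 2: reduction for disconnected curves.} From now on, every obstruction has degree at least $4$, and $d\le8$ by \eqref{eq:ineq}. Each connected component of $C$ has nonnegative genus, and each of its obstructions is an obstruction for $C$. By Step 1 it has none, so no component of $C$ is an obstruction. Lemma~\ref{lem:hyperplane}(iii) now shows that \emph{every obstruction is nondegenerate}.

For a union $C_0$ of connected components of $C$, put $m(C_0)=\pi^{-1}(C_0)\cdot\widetilde B$. This number is additive in $C_0$, and $m(C)\ge3n+1$. If $C_0$ lies in a linear space of dimension $k\le3$, then a hyperplane through this space and through $3-k$ points of $B\setminus C$ gives
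\begin{equation}\label{eq:span}
m(C_0)\le n-3+k.
\end{equation}
A connected reduced curve of degree $e$ spans at most a $\PP^e$. Finally, $\chi\le d$, so
\[18\le14+n\le\psi(C)\le\min\{26-d,\,3d\}\le19.\]

\emph{Step 3: the case $\psi(C)=19$.} Here $d=7$ and $\chi=5$. So $C$ has five connected components, of degrees $(1,1,1,1,3)$ or $(1,1,1,2,2)$. If $n=4$, then \eqref{eq:span} gives $m(C)\le7+5=12$, a contradiction. If $n=5$, then \eqref{eq:span} bounds $m$ by $4$ for a component of degree $2$, and by $5$ for a component of degree $3$ or for a pair of lines. Summing over pairs, we get the bound $7$ for three lines. Thus $m(C)\le5+5+5$ or $m(C)\le7+4+4$, whereas $m(C)\ge16$.

\emph{Step 4: the case $\psi(C)=18$.} Now $n=4$, so $B$ is a rational normal quartic. The function $\theta(C_0):=\psi(C_0)-m(C_0)$ is additive, and $\theta(C)\le5$. We have $\psi(C_0\cup B)=9+\theta(C_0)$, and $h^1(\OO_{C_0\cup B}(2))=0$ by Proposition~\ref{prop:bound}(i). Hence
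\[h^0(\II_{C_0\cup B}(2))\ge5-\theta(C_0).\]
All hyperquadric sections through $B$ are integral. So Lemma~\ref{lem:quadrics}(i) gives $\theta(C_0)\ge3$ if $\deg C_0\ge3$, and $\theta(C_0)\ge4$ if $\deg C_0\ge5$. By \eqref{eq:span}, a connected component of degree $e\le2$ has $\theta\ge e$.

If a line $\ell$ is a connected component of $C$, then $\theta(C\setminus\ell)\le4$. So $B\cup(C\setminus\ell)$ lies on an integral hyperquadric section, which does not contain $\ell$ by \eqref{star}. Lemma~\ref{lem:quartic}(ii) yields a degenerate obstruction, contrary to Step 2. Therefore every connected component has $\theta\ge2$, and there are exactly two of them. Then $\chi\le2$, so $d=8$. If one component has degree $2$, then $\theta(C)\ge2+4$, and otherwise $\theta(C)\ge3+3$. Both contradict $\theta(C)\le5$.
\end{proof}

\subsection{Proof of the two criteria}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
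Condition (i) implies that $d\le13$ and $L^3>0$. So the sufficiency of the conditions and the last assertion follow from Proposition~\ref{prop:suff}.

Conversely, let $X$ be weak Fano. Then $g\ge3d-25$ and there is no obstruction, so it only remains to show that $g\le14$. Let $C_0$ be a union of connected components of $C$, of degree $d_0$ and genus $g_0$, and put $E_0=\pi^{-1}(C_0)$. By \eqref{eq:sub}, we have $L\cdot H\cdot E_0=d_0$ and $L\cdot E_0^2=2g_0-2$. Since $L$ is nef and $L\cdot H^2=6$, the Hodge index theorem gives
\begin{equation}\label{eq:hodge}
12(g_0-1)\le d_0^2.
\end{equation}
For $C_0=C$, this and $g\ge3d-25$ give $(18-d)^2\ge12$. As $18-d=L^2\cdot H\ge0$, we get $d\le14$. If $g\ge15$, the only possibilities are $(g,d)=(15,13)$ and $(17,14)$. Both have $\psi(C)=12$, and we now exclude them.

By \eqref{eq:sub}, the line bundle $\omega_C(-3)$ has degree at most $0$ on every irreducible component of $C$. A nonzero section would therefore trivialize it on a connected component $C_0$. Then $2g_0-2=3d_0$, and \eqref{eq:hodge} would give $d_0\ge18$. So $h^1(\OO_C(3))=0$ and $h^0(\II_C(3))\ge4$. As $d\geq 13$, Proposition~\ref{prop:fixed} shows that $C$ satisfies \eqref{star}. Now \eqref{eq:psi} gives $h^1(\OO_C(2))\ge2$, contradicting Lemma~\ref{lem:cubics}.
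\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The optimality of the lists is proved in \S\ref{subsec:irr}. For the criterion, we note the following consequence of Lemmas~\ref{lem:cubics} and \ref{lem:quadrics}(ii):
\begin{itemize}
\item[($\dagger$)] If $C$ is nondegenerate, $d\le12$, $h^0(\II_C(3))\ge4$ and $h^1(\OO_C(2))\ne0$, then $C$ is the intersection of a hyperquadric section and a hypercubic. In this case $(g,d)=(13,12)$.
\end{itemize}

\emph{Step 1: if $X$ is weak Fano, then $(g,d)\in\mathcal P$.} If $C$ is degenerate, then its type satisfies $a,b\le3$ by Lemma~\ref{lem:hyperplane}(ii), and the resulting pairs with $g\ge0$ lie in $\mathcal P$. Let $C$ be nondegenerate. If $d\le7$, then $\OO_C(1)$ is nonspecial by Clifford's inequality, which holds on integral curves, so $g\le d-4$.

Suppose that $8\le d\le12$ and $(g,d)\ne(13,12)$. By Lemma~\ref{lem:four}, ($\dagger$) and \eqref{eq:psi}, we have $h^0(\II_C(2))\ge13+g-2d$. Lemma~\ref{lem:quadrics}(i) then gives $g\le5$ if $d=8$, and $g\le2d-12$ if $d\ge9$. If $g=2d-12$, then $2H-E$ is effective, so $0\le L^2\cdot(2H-E)=10-d$. Together with $\max\{0,3d-25\}\le g\le14$, these bounds leave only pairs of $\mathcal P$.

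From now on let $(g,d)\in\mathcal P$. Then $L^3>0$ and $3d>2g-2$, so $h^0(\II_C(3))\ge4$.

\emph{Step 2: if $L$ is not nef and there is no 4-secant line, then $(g,d)\in\Qc$.} By Proposition~\ref{prop:fixed}, $C$ satisfies \eqref{star}. By Theorem~\ref{thm:A}, it has a 7-secant conic, so $\psi(C)\ge16$ by Proposition~\ref{prop:bound}. This leaves the pairs of $\Qc$ and $(1,8)$. In the latter case, the conic meets the nondegenerate curve $C$ in a scheme $\zeta$ of length exactly $7$, and $h^0(\II_{\zeta/C}(1))\ge2$. However, $\II_{\zeta/C}(1)$ has Euler characteristic $1$, so it admits no nonzero map to $\omega_C\simeq\OO_C$. By duality it has $h^1=0$ and $h^0=1$, a contradiction.

\emph{Step 3: if $(g,d)\in\Qn$, then there is no 4-secant line.} Suppose that $B$ is one. If $C$ is degenerate, then by Lemma~\ref{lem:hyperplane}(ii) it has type $(a,b)$ with $1\le a\le b$ and $b\ge4$, up to order. For $a=1$ we get $g=0$ and $d\ge5$. For $a=2$ we get $g=d-3$ and $d\ge6$. For $a\ge3$ we get $g\ge2d-8$ and $d\ge7$. No such pair lies in $\Qn$.

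So $C$ is nondegenerate, and a hyperplane through $B$ and two further points of $C$ shows that $d\ge6$. If $(g,d)=(13,12)$, then $h^0(\II_C(2))\le1$, so $h^1(\OO_C(2))\ne0$ by \eqref{eq:psi}. By ($\dagger$), $C$ is cut out by hypercubics, and $B$ cannot exist.

The other pairs satisfy $2d>2g-2$, $d\le10$ and $\psi(C)\le13$. Hence $C$ lies on an integral hyperquadric section, which also contains $B$. For $Z=C\cup B$ we have $\psi(Z)\le\psi(C)-1$, so Lemma~\ref{lem:quadrics}(ii) and \eqref{eq:psi} give $h^0(\II_Z(2))\ge15-\psi(C)\ge2$. As $\deg Z\ge7$, Lemma~\ref{lem:quadrics}(i) forces $d\le7$ and $\psi(C)=13$, that is, $(g,d)=(2,7)$. Then $Z$ is the intersection of two hyperquadric sections, and \eqref{eq:link} gives $\II_C/\II_Z\simeq\OO_B(-3)$. So $B\cap C$ has length $3$, a contradiction.

The criterion follows from these three steps and Theorem~\ref{thm:A}.
\end{proof}

\section{Existence of curves with a prescribed obstruction}\label{sec:examples}

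In this section the ground field is $\mathbb C$. We fix a smooth hyperquadric section $T$, viewed as the blowup of $\PP^2$ in five points. We write $(k;m_1,\dots,m_5)$ for the class of plane curves of degree $k$ with multiplicities $m_i$, omitting zeros and using exponents for repetitions. Thus $H|_T=(3;1^5)$. A nef and big class on $T$ is base-point-free, and its general member is smooth and irreducible.

\subsection{Irreducible curves}\label{subsec:irr}

The following two lemmas complete the proof of Theorem~\ref{thm:B}. Some of these cases appear in \cite[\S3.4 and \S4]{Sch25}, including a curve with $(g,d)=(0,8)$ and a 7-secant conic.

\begin{lem}
Each pair of $\Ql\cup\Qc$ is attained by a smooth irreducible curve on $Y$ with a 4-secant line.
\end{lem}

\begin{proof}
On a smooth hyperplane section, curves of type $(1,d-1)$ give the pairs $(0,d)$ with $5\le d\le8$. Curves of type $(2,d-2)$ give $(5,8)$, $(6,9)$, $(7,10)$ and $(8,11)$. The remaining pairs are given by the following nef and big classes on $T$:
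\[
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
(1,7)&(3;1^2)&(3,9)&(4;1^3)&(9,11)&(7;3,2^3,1)\\
(1,8)&(3;1)&(4,9)&(5;2^2,1^2)&(11,12)&(7;2^4,1)\\
(2,8)&(4;2,1^2)&(5,9)&(5;2,1^4)&(14,13)&(8;3,2^4)\\
(2,9)&(4;2,1)&(5,10)&(5;2,1^3)&&\\
(3,8)&(4;1^4)&(6,10)&(5;1^5)&&
\end{array}
\]
Each of them has intersection number $d-k\ge4$ with the line $(2;1^5)$.
\end{proof}

We use three facts on K3 surfaces. Every even lattice of signature $(1,2)$ is the Picard lattice of a projective K3 surface \cite[Cor.~2.9]{Mor84}. A nef class $H$ with $H^2=6$ embeds the surface as the intersection of a quadric and a cubic in $\PP^4$, unless there is a class $v$ with $(v^2,H\cdot v)\in\{(-2,0),(0,1),(0,2)\}$. A nef class of square $2g-2>0$ has a smooth irreducible member, unless it equals $ge+r$ for an elliptic curve $e$ and a $(-2)$-curve $r$. The last two facts are from \cite{SD74}.

\begin{lem}
Each pair of $\Qc$ is attained by a smooth irreducible curve on $Y$ with a 7-secant conic and no 4-secant line.
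\end{lem}

\begin{proof}
Consider the lattice with basis $H,B,C$ and
\[H^2=6,\quad H\cdot B=2,\quad B^2=-2,\quad H\cdot C=d,\quad B\cdot C=7,\quad C^2=2g-2.\]
For $v=xH+yB+z(B+C)$, put $q(v)=(H\cdot v)^2-6v^2$. For $(g,d)=(0,8)$, $(2,9)$, $(3,9)$, $(5,10)$, this equals respectively
\begin{gather*}
16y^2-20yz+40z^2,\qquad16y^2-16yz+37z^2,\\
16y^2-16yz+25z^2,\qquad16y^2-12yz+24z^2.
\end{gather*}
These forms are positive definite, so the lattice has signature $(1,2)$. Let $W$ be a K3 surface with this Picard lattice. After a sign change and reflections in $(-2)$-classes, we may assume that $H$ is nef.

In each case $q(v)\ge24$ when $z\ne0$. So the only values of $q$ below $24$ are $0$ and $16$. Consequently there is no isotropic class of degree $1$, $2$ or $3$, and $B$ is the only $(-2)$-class of degree between $0$ and $3$. Thus $H$ embeds $W$ in $\PP^4$, the image contains no line and no plane cubic, and $B$ is the class of a smooth conic. The quadric containing $W$ is smooth, since a plane in it would cut a plane cubic on $W$. We identify this quadric with $Y$.

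The class $C$ is effective by Riemann--Roch. Suppose that $v$ is an integral curve with $C\cdot v<0$. Then $v\neq B$ is a $(-2)$-curve, its degree $t$ satisfies $4\le t\le d$, and $q(v)=t^2+12$.

If $g=0$, such a curve exists because $C^2<0$. The positive values of $q$ below $64$ are then $16$, $36$ and $40$. So $t=8$, and $C=v$ is a smooth rational curve.

If $g\ge2$, then $(C-v)^2\ge2g-2$, so $q(C-v)\le(d-4)^2-12(g-1)$. This bound equals $13$, $1$ and $-12$ in the three cases. Hence $d=9$ and $C-v$ is a nonzero multiple of $H$ of degree between $0$ and $5$, which is absurd. So $C$ is nef. It is not of the form $ge+r$, as this would give $d\ge4g+2$. So $|C|$ has a smooth irreducible member.

In all cases $B$ is a 7-secant conic. A 4-secant line would lie on $W$ by B\'ezout's theorem, so there is none.
\end{proof}

\subsection{The remaining hypotheses of Theorem~\ref{thm:A}}

\begin{ex}
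Condition (iii) is needed even for smooth curves with two components. Let $B\sub T$ be a general member of the class $(1;0^5)$, which is a twisted cubic. The hyperplane section containing $B$ has infinitely many lines that meet $B$ in two distinct points. Choose such a line $\ell\not\sub T$, so that $\ell\cap T=\{x_1,x_2\}\sub B$. A general member $C_1$ of $|3H-B|=|(8;3^5)|$ is smooth and irreducible of genus $6$ and degree $9$, and it avoids $x_1$ and $x_2$. The curve $C=C_1\sqcup\ell$ has $(g,d)=(5,10)$.

The divisor $L-\widetilde T=H-\pi^{-1}(\ell)$ is nef, so all negative curves lie on $\widetilde T$. This surface is the blowup of $T$ in $x_1$ and $x_2$, and $L|_{\widetilde T}$ is the class of the $(-1)$-curve $\widetilde B$. So $B$ is the only obstruction. The curve $C$ satisfies (i) and (ii), but not (iii).
\end{ex}

In the last two examples, $C$ is a divisor on a smooth hypercubic section $W$. Then $\widetilde W\simeq W$ is a member of $|L|$, so the negative curves are the curves on $W$ that meet $3H-C$ negatively.

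\begin{ex}
Theorem~\ref{thm:A} fails for non-reduced local complete intersections. On a smooth hyperplane section, take a smooth curve $B$ of type $(3,1)$ and two general lines $\ell,\ell'$ of type $(0,1)$. The curve $B+\ell+\ell'$ is a nodal complete intersection, so a general hypercubic section $W$ through it is smooth. Let $C=H_0+2\ell+\ell'$, where $H_0$ is a general hyperplane section of $W$. Then $(g,d)=(2,9)$ and $3H-C=(H-\ell)+B$. The system $|H-\ell|$ is base-point-free, and $(3H-C)\cdot B=-1$. So the quartic $B$ is the only obstruction. Conditions (i)--(iii) hold, but $L$ is not nef.
\end{ex}

\begin{ex}
The bound $g\le14$ does not follow from the other conditions. Let $W$ be very general, so that $\Pic(W)=\Z H$, and let $C\in|4H|$ be smooth. Then $(g,d)=(49,24)$ satisfies $g\ge3d-25$, and the degree of every obstruction is divisible by $6$. However, $L^2\cdot H<0$, so $L$ is not nef.
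\end{ex}

\end{document}
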